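\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}

\title{Sharp propagation bounds for interacting particles in a Stark field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamiltonian of $N$ lattice particles in a linear potential, with a decaying pair interaction, is known to have pure point spectrum. We determine how fast the particles can nevertheless spread. For all $N$ and all couplings they travel at most $O(\log t/\log\log t)$, $O(\log t)$ or $O(t^{1/(1+\alpha)})$, for interactions of finite range, exponential decay or decay $|n|^{-\alpha}$. All three rates are optimal, and in the exponential case so is the constant. Dynamical localization fails for an explicit finite-range interaction for every $N\ge2$. For two bosons that start on the same site and have any nonzero nearest-neighbour interaction, the time-averaged mean square distance is asymptotic to $\frac23\log t/\log\log t$.
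\end{abstract}

\section{Introduction}

A particle on $\Z$ in a linear potential performs Bloch oscillations and never leaves a bounded region \cite{Wannier}. With several particles, energy conservation only confines the center of mass, and an interaction can push one particle uphill while another goes downhill. Whether localization survives this mechanism has been debated since the proposal of Stark many-body localization \cite{Schulz,vN}. A perturbative discussion for two particles is given in \cite{Taylor}.

The closest rigorous work is by De Roeck, Hannani, Lerose and Vandenbosch \cite{DHLV}. They prove that the spectrum is pure point for every $N$ and every bounded pair potential vanishing at infinity. They also prove that eigenvalues outside the cluster spectrum are isolated, have finite multiplicity, and have superexponentially decaying eigenvectors. This gives no rate for the dynamics, and they leave open whether there is dynamical localization or slow transport. Bounds on the motion of the center of mass are proved in \cite{Nandy} and by Shang, Kim and Kuwahara \cite{SKK}, who deduce confinement on a half-line. The latter also show that fermions with nearest-neighbour interaction move almost freely for times exponentially long in their initial separation.

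Here we bound the propagator on the full line, for all times and all initial configurations, and we show that the bound is attained. Slow transport thus does occur, already for the simplest interactions. The decay theorem of \cite{DHLV} follows from our bound, in a stronger form for short-range potentials. For two particles with a finite-range interaction of one sign, we decide when dynamical localization holds, outside a discrete set of couplings.

Several ingredients have precursors. The comparison of $e^{\theta H}$ with the exponential of the dipole moment (Lemma \ref{lem:gamma}) is used for the whole system in \cite{SKK}, in the spirit of \cite{AKL}. We apply it to all subsystems at once. Our limit shape is the one suggested by the fully extended states of classical dipole-conserving dynamics \cite{Poz} and by chip-firing \cite{GHMP}. The extended solutions behind our lower bounds are relatives of Yang's $\eta$-pairs \cite{Yang}.

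\section{Results}

The model of \cite{DHLV} has one-particle Hamiltonian $g\Delta-2hX$ with $h\neq0$, where $Xe_j=je_j$ and $\Delta e_j=-e_{j-1}-e_{j+1}$. We divide by $-2h$, which only changes the unit of time, and rename the parameters. On $\ell^2(\Z^N)$, $N\ge2$, with position basis $(e_x)$, we thus consider
$$
H=H_0+V,\qquad H_0=\sum_{i=1}^N(X_i+g\Delta_i),\qquad V=\sum_{i<j}v(X_i-X_j),
$$
where $g\ne0$ and $v:\Z\to\R$ is bounded.

Let $S_k(x)$ be the sum of the $k$ largest coordinates of $x$, with $S_0=0$. For $\ell\ge0$ put
$$
D_\ell(x,y)=\max_{1\le k\le N}\Big(|S_k(x)-S_k(y)|-\frac\ell2\,k(N-k)\Big),\qquad d=D_0 .
$$
Up to constants, $d(x,y)$ is the distance from $x$ to $y$ modulo relabelling of the particles. The permutohedron is
$$
\Pi=\Big\{z\in\R^N:\ \sum_iz_i=0,\ \ S_k(z)\le \tfrac12k(N-k)\text{ for all }k\Big\}.
$$
The vertices of $\ell\Pi$ are the centered configurations with equal spacing $\ell$. We have $D_\ell(z,0)=0$ on $\ell\Pi$, and $D_\ell(z,0)\ge c_N\operatorname{dist}(z,\ell\Pi)$ in general.

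\begin{theorem}[Propagation bound]\label{thm:main}
For $\theta>0$ and $\ell\ge0$ set
$$
K=\exp\big(2N|g|\sinh\theta+N^2\|v\|_\infty\theta\big),\qquad \omega=\sup_{n\in\Z}|v(n)|\,e^{-\theta(\ell-|n|)_+}.
$$
Then for all $x,y\in\Z^N$ and $t\in\R$,
$$
|\langle e_x| e^{-itH}e_y\rangle|\le K^2\exp\Big(N^2K^2(K^2-1)\,\omega\,|t|-\theta D_\ell(x,y)\Big).
$$
\end{theorem}

To read off rates, write
$$
L=L(T)=\frac{\log T}{\log\log T},\qquad M_p(y,t)=\sum_xd(x,y)^p\,|\langle e_x| e^{-itH}e_y\rangle|^2 .
$$

\begin{corollary}[Rates]\label{cor:rates}
The following hold for large $T$, uniformly in $x,y$ and $|t|\le T$.
\begin{enumerate}
\item[(a)] If $|v(n)|\le Ce^{-\mu|n|}$, let $\ell=\mu^{-1}\log T$. Then $|\langle e_x| e^{-itH}e_y\rangle|\le C'e^{-\mu D_\ell(x,y)}$.
\item[(b)] If $v$ has finite range, or more generally $|v(n)|\le C^{|n|+1}/|n|!$, let $\ell=L$. Then $|\langle e_x| e^{-itH}e_y\rangle|\le \ell^{-D_\ell(x,y)+o(\ell)}$.
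\item[(c)] If $|v(n)|\le C(1+|n|)^{-\alpha}$ with $\alpha>0$, let $\ell=T^{1/(1+\alpha)}$. Then $|\langle e_x| e^{-itH}e_y\rangle|\le 2\ell^{-B(d(x,y)/\ell-C')}$ for each $B\ge2\alpha$ and $T\ge T_0(B)$, with $C'$ independent of $B$.
\end{enumerate}
In each case $M_p(y,t)\le C_p\ell^p$ for every $p>0$.
\end{corollary}

In cases (a) and (b), for fixed $y$, the rescaled configuration $x/\ell$ therefore lies in any given neighbourhood of $\Pi$, except with probability $T^{-c}$.

\begin{corollary}[Eigenvectors]\label{cor:eig}
Let $v$ vanish at infinity. Let $\lambda$ be an eigenvalue at distance at least $\delta\in(0,1]$ from the rest of the spectrum. Then for every $\theta>0$, with $d=d(x,y)$,
$$
|\langle e_x|\one_{\{\lambda\}}(H)e_y\rangle|\le C(\theta,\delta)\,e^{-\theta d}.
$$
In case (b), the right side can be replaced by $\delta^{-N^2/8}C^{d+1}/d!$, with $C$ independent of $\lambda$ and $\delta$.
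\end{corollary}

For eigenvalues of finite multiplicity, the first bound is the decay in \cite[Theorem 2.2]{DHLV}. The next result shows that the particles can fill the whole permutohedron.

\begin{theorem}[Optimality for every $N$]\label{thm:lower}
Let $v=\gamma w$, where $w$ and $\ell_*=\ell_*(T)$ are one of
$$
\begin{array}{lll}
\text{(i)}& w(n)=e^{-\mu|n|}\one_{N\Z}(n),\quad&\ell_*=\mu^{-1}\log T,\\[2pt]
\text{(ii)}& w(n)=\one_{N\Z}(n)/|n|!,&\ell_*=L,\\[2pt]
\text{(iii)}& w=\one_{\{-N,0,N\}},&\ell_*=L/2 .
\end{array}
$$
Let $y=(1,2,\dots,N)$ and $\Lambda=\{z\in(N\Z)^N:\sum_iz_i=0\}$. The following holds for all $\gamma$ with $0<\binom N2|\gamma|<1$, and for almost every $\gamma\in\R$. There is $c>0$ such that for every $\eta\in(0,1)$ and all large $T$,
$$
\frac1T\int_0^T|\langle e_x| e^{-itH}e_y\rangle|^2dt\ge c\,\ell_*^{-2(N-1)}\qquad\text{whenever }x-y\in\Lambda\cap(1-\eta)\ell_*\Pi .
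$$
In particular $\frac1T\int_0^TM_p(y,t)\,dt\ge c_p\,\ell_*^{\,p-N+1}$, and dynamical localization fails.
\end{theorem}

\begin{proposition}[Optimality for power laws]\label{prop:power}
Let $N=2$ and $\alpha>0$. There is an even $v$ as in (c) such that $\sup_yM_2(y,t)\ge c\,t^{2/(1+\alpha)}$ along a sequence $t\to\infty$.
\end{proposition}

For two particles, transport is governed by the arithmetic of the support of $v$.

\begin{theorem}[Two particles]\label{thm:two}
Let $N=2$ and $v=\gamma w$, where $w\ge0$ has finite nonempty support $\mathcal S$. Let $q=\gcd(\mathcal S-\mathcal S)$, with $q=0$ if $|\mathcal S|=1$. There is a set $\mathcal E\subset\R$ without accumulation points, empty if $|\mathcal S|\le2$, such that the following hold for all nonzero $\gamma\notin\mathcal E$.
\begin{enumerate}
\item If $q\ge1$, no eigenvalue lies in the cluster spectrum $\Z$. Hence all eigenvectors decay superexponentially.
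\item If $q\le1$, then $\sup_t\sum_xe^{\theta|x|}|\langle e_x| e^{-itH}e_y\rangle|^2<\infty$ for all $y$ and $\theta$.
\item If $q\ge2$ and $y_1-y_2\notin\mathcal S+q\Z$, then for every $p>1$, as $T\to\infty$,
$$
\frac1T\int_0^T\sum_x|x_1-x_2|^p\,|\langle e_x| e^{-itH}e_y\rangle|^2\,dt\ \sim\ \frac{qp}{p^2-1}\Big(\frac{\log T}{2\log\log T}\Big)^{p-1}.
$$
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 1.} For $v=\gamma\one_{\{\pm1\}}$ we have $q=2$. With $y=(0,0)$ and $p=2$ we obtain $\frac23L(T)$, for all nonzero values of the hopping, the field and the coupling. The on-site interaction gives dynamical localization of two particles for all parameters.

\medskip
\noindent\textbf{Remark 2.} Item 1 confirms the expectation of \cite[Remark 1]{DHLV} for these two-particle models. In \cite[Remark 2]{DHLV} it is asked whether eigenvectors decay exponentially from their localization centers, with a prefactor that is polynomial in the center. Such a bound implies bounded moments \cite{dRJLS}, so it is false in general.

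\medskip
\noindent\textbf{Remark 3.} By (i) and (ii), the region $\ell\Pi$ is optimal in the classes (a) and (b), including the constant. For strictly finite range we only locate the optimal scale between $L/2$ and $L$. We also do not decide whether the on-site interaction gives dynamical localization for $N\ge3$.

\subsection{Fermions and bosons}
Let $v$ be even. Since $D_\ell$ is invariant under permutations of either argument, the upper bounds hold for both statistics, with an extra factor $N!$. Theorem \ref{thm:lower} holds for fermions, as we note at the end of its proof. The example in Remark 1 is bosonic.

\section{Notation and preliminaries}

We write $|x|=\sum_i|x_i|$ and $\psi_t=e^{-itH}e_y$. Constants $C,c>0$ may depend on $N,g,v$. In Sections \ref{sec:lower} and \ref{sec:two} they may also depend on $y$. Since $H$ is real, $\psi_{-t}=\overline{\psi_t}$ and the propagator is a symmetric matrix.

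The \emph{Stark basis} $\ket m$, $m\in\Z^N$, is given by $\langle e_x|m\rangle=\prod_iJ_{x_i-m_i}(2g)$, where $J_n$ is the Bessel function. It is orthonormal, and $H_0\ket m=(\sum_im_i)\ket m$. The bound $|J_n(\zeta)|\le|\zeta/2|^{|n|}/|n|!$ for real $\zeta$ gives
\begin{equation}\label{eq:basis}
\sum_{m:\,|m-x|=r}|\langle e_x|m\rangle|\le C^{r}/r! .
\end{equation}
So exponential bounds pass from one basis to the other. For $a\in\Z$, let $P_a$ be the projection onto $\ker(H_0-a)$, and let $G_a=\sum_{b\ne a}(b-a)^{-1}P_b$, so that $\|G_a\|=1$. If $r=(H-a)\psi$, then
\begin{equation}\label{eq:split}
P_aV\psi=P_ar,\qquad (1-P_a)\psi=G_a(r-V\psi).
\end{equation}
When $v=\gamma w$ with $w\geq0$, we write $V=\gamma W$.

Let $\mathcal D$ be the space of vectors decaying faster than every exponential. The hopping and $V$ are bounded on each exponentially weighted $\ell^2$ space. Hence, by the Dyson series around $\sum_iX_i$, we have $\psi_t\in\mathcal D$, and $t\mapsto\psi_t$ is $C^1$ in each of these spaces.

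\subsection{A reflection principle}
For $i\ne j$ and $c\in\Z$, let $\one^c_{ij}$ be the indicator of the \emph{mirror} $\{x_i-x_j=c\}$. Let $s^c_{ij}$ be the reflection $(x_i,x_j)\mapsto(x_j+c,x_i-c)$. It commutes with $H_0$ and acts in the same way on both bases. The product $s^{c'}_{ij}s^c_{ij}$ adds $c'-c$ to $x_i$ and subtracts it from $x_j$.

We show that an eigenvector of $H_0$ that is small on a mirror is almost odd, even far from the mirror. We use Neumann's product formula \cite[\S5.43]{Watson}, which for integers $x,m_1,m_2$ reads
\begin{equation}\label{eq:neumann}
J_{x-m_1}(2g)J_{x-m_2}(2g)=\frac{(-1)^{x-m_1}}\pi\int_{-\pi/2}^{\pi/2}J_{m_1-m_2}(4g\cos\tau)\,e^{i(m_1+m_2-2x)\tau}d\tau .
\end{equation}

\begin{lemma}\label{lem:refl}
Let $\phi\in\ran P_a$ satisfy $\|\phi\|\le1$ and $\|\one^c_{ij}\phi\|\le\delta$, where $0<\delta\le1$. For $x\in\Z^N$ put $n(x)=|x_i-x_j-c|$. Then for every $\varepsilon>0$ the coefficient of $\phi+s_{ij}^c\phi$ with label $x$, in either basis, has modulus at most $C_\varepsilon\,2^{n(x)}\,n(x)!\,\delta^{1-\varepsilon}$.
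\end{lemma}

\begin{proof}
Let $M\ge1$ be minimal with $M!\ge1/\delta$. For any $C$ we then have $C^M\le C_\varepsilon\delta^{-\varepsilon}$.

We start with the Stark basis. Fixing the labels of the other particles and translating particle $i$, we may assume $N=2$ and $c=0$. Let $\phi_n$ be the coefficient with $m_1+m_2=a$ and $m_1-m_2=n$. Put $A(\tau)=\sum_n\phi_n\cos n\tau$, which has norm at most $1$ in $L^2((0,\pi),d\tau/\pi)$. By Bessel's integral,
$$
F(\zeta):=\sum_n(-1)^{(a+n)/2}\phi_nJ_n(\zeta)=\frac{i^a}\pi\int_0^\pi e^{i\zeta\cos\tau}A(\tau)\,d\tau .
$$
Hence $|F^{(k)}(0)|=|\frac1\pi\int_0^\pi A(\tau)\cos^k\tau\,d\tau|\le1$. By \eqref{eq:neumann} and Parseval's identity,
$$
\delta^2\ge\frac1\pi\int_{-\pi/2}^{\pi/2}|F(4g\cos\tau)|^2d\tau\ge\frac2\pi\int_0^1|F(4gu)|^2du .
$$
So the Taylor polynomial of degree $M$ of $F(4gu)$ has $L^2(0,1)$ norm at most $2\delta+C^M/M!\le C^M\delta$. The coefficients of a polynomial of degree $M$ are at most $C^M$ times this norm, as one sees by expanding in Legendre polynomials. Thus $|F^{(k)}(0)|\le C^Mk!\,\delta$ for $k\le M$.

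Now $\phi_n+\phi_{-n}=\frac2\pi\int_0^\pi A(\tau)\cos n\tau\,d\tau$. For $n\ge0$, $\cos n\tau$ is a polynomial of degree $n$ in $\cos\tau$ whose coefficients have absolute sum at most $3^n$. Therefore
\begin{equation}\label{eq:starkrefl}
|\phi_n+\phi_{-n}|\le C^Mn!\,\delta
\end{equation}
for $0\le n\le M$. For $n>M$ this bound is trivial.

For the position basis, expand $e_x$ in the Stark basis and use \eqref{eq:basis}. If $r=|m-x|\le M$, apply \eqref{eq:starkrefl} and $n(m)!\le2^{n(x)+r}n(x)!\,r!$. These terms contribute at most $C^M2^{n(x)}n(x)!\,\delta$. The terms with $r>M$ contribute at most $C^M/M!\le C^M\delta$.
\end{proof}

\section{The particles stay in a permutohedron}

In this section we prove Theorem \ref{thm:main} and its corollaries. The idea is as follows. The dipole moment of a subset $A$ of the particles is essentially its energy. This energy changes only when some $i\in A$ meets some $j\notin A$. At that moment the dipole moment of $A$ is the average of those of $A\cup\{j\}$ and $A\setminus\{i\}$. A barrier that is strictly concave in $|A|$ is therefore hard to cross.

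For $A\subseteq\{1,\dots,N\}$, let $X_A=\sum_{i\in A}X_i$. Let $H_A$ be the sum of the terms of $H$ that involve only particles in $A$, and let $V_A$ be its interaction part.

\begin{lemma}\label{lem:gamma}
For $\theta\in\R$ there is an invertible operator $\Gamma_A$, acting only on the variables in $A$, such that $e^{\theta H_A}\psi=\Gamma_Ae^{\theta X_A}\psi$ for all $\psi\in\mathcal D$. Moreover $\|\Gamma_A^{\pm1}\|\le K$, with $K$ evaluated at $|\theta|$.
\end{lemma}

\begin{proof}
Let $U_i$ be the right shift of particle $i$, and put
$$
B(z)=e^{zX_A}(H_A-X_A)e^{-zX_A}=V_A-g\sum_{i\in A}(e^zU_i+e^{-z}U_i^*).
$$
Let $\Gamma(z)$ be the entire solution of $\Gamma'=\Gamma B$, $\Gamma(0)=1$. Its inverse solves $(\Gamma^{-1})'=-B\Gamma^{-1}$. For real $s$ we have $\|B(s)\|\le N^2\|v\|_\infty+2N|g|\cosh s$, so Gronwall's inequality gives $\|\Gamma(\theta)^{\pm1}\|\le K$.

For imaginary $z$ we have $e^{zH_A}\psi=\Gamma(z)e^{zX_A}\psi$. After applying $\one(|H_A|\le R)$, both sides are entire, so they agree at $z=\theta$. Let $R\to\infty$.
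\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $b_k=S_k(y)+\frac\ell2k(N-k)$. Since $S_k(y)$ is concave in $k$,
\begin{equation}\label{eq:concave}
b_{k-1}+b_{k+1}+\ell\le2b_k\qquad(0<k<N).
\end{equation}
Define
$$
\phi_A=e^{\theta X_A}\psi_t,\qquad m_A(t)=\|e^{\theta H_A}\psi_t\|^2,\qquad Y(t)=\max_Ae^{-2\theta b_{|A|}}m_A(t).
$$
The maximum runs over all subsets, including the empty and the full one. By Lemma \ref{lem:gamma},
\begin{equation}\label{eq:Y}
Y(0)\le K^2,\qquad \|\phi_A\|^2\le K^2e^{2\theta b_{|A|}}Y(t).
\end{equation}
Write $H=H_A+H_{A^c}+\sum_{i\in A,\,j\notin A}V_{ij}$, where $V_{ij}$ is the interaction of $i$ and $j$. The first two terms commute with $H_A$ and do not contribute to $m_A'$. Set $O_A=\Gamma_A^*\Gamma_A-1$, so that $\|O_A\|\le K^2-1$. As $\langle\phi_A|V_{ij}\phi_A\rangle$ is real,
$$
m_A'(t)=2\sum_{i\in A,\,j\notin A}\im\langle\phi_A|O_AV_{ij}\phi_A\rangle .
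$$
Split $V_{ij}=V_{ij}^>+V_{ij}^<$ according to whether $|x_i-x_j|\ge\ell$ or not. By the definition of $\omega$,
$$
\|V^>_{ij}\|\le\omega,\qquad\|V^<_{ij}e^{\theta(X_i-X_j)}\|\le\omega e^{\theta\ell}.
$$
Since $O_A$ does not act on particle $j$,
$$
\langle\phi_A|O_AV^<_{ij}\phi_A\rangle=\big\langle\phi_{A\cup\{j\}}\big|O_AV^<_{ij}e^{\theta(X_i-X_j)}\phi_{A\setminus\{i\}}\big\rangle .
$$
With $k=|A|$, the bounds \eqref{eq:Y} and \eqref{eq:concave} now give
\begin{align*}
|\langle\phi_A|O_AV_{ij}\phi_A\rangle|&\le(K^2-1)K^2\omega\,Y(t)\big(e^{2\theta b_k}+e^{\theta(\ell+b_{k+1}+b_{k-1})}\big)\\
&\le2(K^2-1)K^2\omega\,Y(t)\,e^{2\theta b_k}.
\end{align*}
There are at most $N^2/4$ pairs $(i,j)$. Hence $e^{-2\theta b_k}|m_A'|\le\nu Y$, where $\nu=N^2K^2(K^2-1)\omega$. Integrating, maximizing over $A$ and using Gronwall's inequality, we get $Y(t)\le K^2e^{\nu|t|}$.

Given $x$ and $k$, let $A$ label the $k$ largest coordinates of $x$. Then \eqref{eq:Y} yields
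$$
|\psi_t(x)|\le K^2e^{\nu|t|/2}\exp\Big(-\theta\big(S_k(x)-S_k(y)-\tfrac\ell2k(N-k)\big)\Big).
$$
The propagator is symmetric, so the same bound holds with $x$ and $y$ exchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Note that $\omega\le e^{-\theta\ell}\sup_n|v(n)|e^{\theta|n|}$.

(a) Take $\theta=\mu$. Then $\omega\le C/T$.

(b) For all $\theta>0$ we have $K\le e^{Ce^\theta}$ and $\sup_n|v(n)|e^{\theta|n|}\le e^{Ce^\theta}$. With $\ell'=\theta^{-1}(\log T+C_1e^\theta)$ and $C_1$ large, Theorem \ref{thm:main} gives, for all $T\ge1$ and $|t|\le T$,
\begin{equation}\label{eq:b}
|\psi_t(x)|\le\exp\big(Ce^\theta-\theta D_{\ell'}(x,y)\big).
\end{equation}
Take $e^\theta=L$. Then $\ell'=(1+o(1))L$.

(c) Take $\theta=B\ell^{-1}\log\ell$. For large $T$ we have $K^2\le2$ and $K^2-1\le C\theta$. Treating $|n|\le\ell/2$ and $|n|>\ell/2$ separately, we find $\omega\le C\ell^{-\alpha}$. Hence $\nu T\le C\theta\ell$.

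The moment bounds follow because at most $N!(2r+1)^N$ points $x$ satisfy $d(x,y)\le r$. In case (c) we take $B$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eig}]
Fix $\theta$ and choose $\ell$ so large that $\nu\le\delta$. Write $e^{-s(H-\lambda)^2}$ as a Gaussian average of $e^{-it(H-\lambda)}$. By Theorem \ref{thm:main}, its kernel is at most $C(\theta,\delta)e^{s\delta^2-\theta d}$. It differs from $\one_{\{\lambda\}}(H)$ by at most $e^{-s\delta^2}$ in norm. Take $s\delta^2=\theta d/2$, and recall that $\theta$ is arbitrary.

In case (b), \eqref{eq:b} with $e^\theta=d+2$ gives $|\psi_t(x)|\le(1+|t|)^{N^2/8}C^{d+1}/d!$. Write $\one_{\{\lambda\}}(H)=f((H-\lambda)/\delta)$ for a fixed smooth bump function $f$, and use Fourier inversion.
\end{proof}

\section{The bounds are attained}\label{sec:lower}

The proof of Theorem \ref{thm:lower} has three steps. A bounded solution of $H\Phi=a\Phi$ forces the spectral measure of $e_y$ to have substantial weight very close to $a$. The corresponding part of the state avoids the interaction. By the reflection principle it is then almost $\Lambda$-periodic on a large region.

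We first identify that region. A \emph{move} adds $N$ to some $z_i$ and subtracts $N$ from some $z_j$. Its \emph{span} is $|z_i-z_j|$ before the move.

\begin{lemma}\label{lem:path}
Let $y=(1,\dots,N)$ and let $\ell$ be large. Every $x\in y+(\Lambda\cap\ell\Pi)$ can be joined to $y$ by at most $C\ell^2$ moves of span at most $\ell+C$.
\end{lemma}

\begin{proof}
Subtract $(N+1)/2$ from all coordinates. Then $y\in\Pi$, so $x\in\ell'\Pi$ with $\ell'=\ell+1$. Start from $z=x$. As long as some $i\ne j$ satisfy $0\le z_i-z_j\le\ell'-2N$, move these two particles apart, obtaining $z'$.

This preserves $\ell'\Pi$. Indeed, $z_A=\sum_{l\in A}z_l$ increases only if $i\in A$ and $j\notin A$. In that case, with $k=|A|$,
$$
2z'_A=z_{A\cup\{j\}}+z_{A\setminus\{i\}}+(z_i'-z_j')\le\ell'\big(k(N-k)-1\big)+\ell'=\ell'k(N-k).
$$
Each move increases $\sum_lz_l^2$ by at least $2N^2$, so the procedure stops after at most $C\ell^2$ moves.

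Relabel so that the final point has $z_1>\dots>z_N$. All gaps $z_k-z_{k+1}$ exceed $\ell'-2N$, while
$$
\sum_{k<N}\frac{N-k}N\,(z_k-z_{k+1}-\ell')=z_1-\frac{N-1}2\,\ell'\le0 .
$$
Hence all gaps are at most $\ell+C$. Write $z-y=\sum_{k<N}n_k\rho_k$, where $\rho_k$ is the move on the pair $(k,k+1)$ and the $n_k=O(\ell)$ are integers. Follow the points $y+\sum_k\lfloor sn_k\rfloor\rho_k$ as $s$ decreases from $1$ to $0$, changing one coefficient at a time. They stay within distance $C$ of the segment from $z$ to $y$, so these $O(\ell)$ moves have span at most $\ell+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $a=\sum_iy_i$. In all three cases Corollary \ref{cor:rates} gives
\begin{equation}\label{eq:apriori}
|\psi_t(x)|\le e^{C\ell_*-c|x|}\qquad(|t|\le T).
\end{equation}

\emph{Step 1: an extended solution.} If $\sum_ix_i=a$ and $i\mapsto x_i \bmod N$ is a permutation of $\Z/N\Z$, let $\Phi(x)$ be its sign. Otherwise let $\Phi(x)=0$. Then $\Phi(y)=1$, and $V\Phi=0$ because $w$ is supported in $N\Z$.

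The function $\Phi$ is odd under every $s^c_{ij}$ with $c\in N\Z$, and hence so is $\sum_i\Delta_i\Phi$. The latter is supported on points with two equal residues. These lie on mirrors, where odd functions vanish. Thus $H\Phi=a\Phi$ pointwise, and $\sum_x\Phi(x)\psi_t(x)=e^{-ita}$.

Let $\xi=\frac1T\int_0^Te^{ita}\psi_t\,dt$, so that $\sum_x\Phi(x)\xi(x)=1$. By \eqref{eq:apriori}, the points with $|x|>C\ell_*$ contribute $o(1)$ to this sum if $C$ is large. The rest of the support of $\Phi$ has $O(\ell_*^{N-1})$ points. Hence $\|\xi\|^2\ge c\ell_*^{-(N-1)}$. With $f(s)=|1-e^{-is}|^2/s^2$, define
$$
\Psi=f(T(H-a))e_y=\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{ita}\psi_t\,dt .
$$
Then $\|\Psi\|\le1$, the vector $r=(H-a)\Psi$ has norm at most $2/T$, and
\begin{equation}\label{eq:Psi}
\Psi(y)=\|\xi\|^2\ge c\,\ell_*^{-(N-1)},\qquad|\Psi(x)|^2\le\frac2T\int_0^T|\psi_t(x)|^2dt .
\end{equation}

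\emph{Step 2: $\Psi$ avoids the interaction.} We claim that
\begin{equation}\label{eq:avoid}
\langle\Psi|W\Psi\rangle\le T^{-1+o(1)} .
\end{equation}
First let $0<\binom N2|\gamma|<1$, so that $\|V\|<1$. By \eqref{eq:split},
$$
\langle\Psi|V\Psi\rangle=\langle P_a\Psi|r\rangle+\langle G_a(r-V\Psi)|V\Psi\rangle .
$$
Since $V$ has a fixed sign, $\|V\Psi\|^2\le\|V\|\,|\langle\Psi|V\Psi\rangle|$. Thus $(1-\|V\|)|\langle\Psi|V\Psi\rangle|\le2\|r\|$, which gives \eqref{eq:avoid}.

For general $\gamma$ we use spectral averaging, as in \cite{SW}. For $\epsilon>0$ and $\im\gamma\le0$, let
$$
u=(H_0+\gamma W-a-i\epsilon)^{-1}W^{1/2}e_x,\qquad F_{x,\epsilon}(\gamma)=\langle W^{1/2}e_x|u\rangle .
$$
This function is bounded and analytic in $\gamma$, and $\im F_{x,\epsilon}=\epsilon\|u\|^2+|\im\gamma|\,\|W^{1/2}u\|^2$. In particular $|F_{x,\epsilon}(-i)|\ge|F_{x,\epsilon}(-i)|^2$. Poisson's formula then gives $\int_\R\im F_{x,\epsilon}(\gamma)(1+\gamma^2)^{-1}d\gamma\le\pi$. Consequently, for almost every $\gamma$,
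$$
\sum_{j\ge1}j^{-2N-2}\sum_{|x|\le j^2}\im F_{x,2^{-j}}(\gamma)<\infty .
$$
Fix such a $\gamma$. Let $2^j\le T<2^{j+1}$ and $\epsilon=2^{-j}$. Since $f(Ts)\le C\epsilon/|s-i\epsilon|$, we have $W(x)|\Psi(x)|^2\le C\epsilon\im F_{x,\epsilon}(\gamma)$. Sum this over $|x|\le j^2$, and use \eqref{eq:apriori} for $|x|>j^2$. This proves \eqref{eq:avoid}.

\emph{Step 3: periodicity.} Let $\phi=P_a\Psi$. By \eqref{eq:split} and \eqref{eq:avoid}, whenever $w(c)>0$,
$$
\|\Psi-\phi\|\le T^{-1/2+o(1)},\qquad\|\one^c_{ij}\phi\|\le w(c)^{-1/2}\,T^{-1/2+o(1)} .
$$
Consider a move from $z$ with span at most $(1-\eta)\ell_*+C$. It equals $s_{ij}^{c+N}s^c_{ij}$ for any $c$, and we apply Lemma \ref{lem:refl} to both reflections.

In cases (i) and (ii), choose $c\in N\Z$ with $|z_i-z_j-c|\le N$. Then $w(c)$ and $w(c+N)$ are at least $T^{-1+\eta-o(1)}$. The lemma applies with $\delta=T^{-\eta/2+o(1)}$ and $n\le2N$. In case (iii), choose $c=0$. The lemma applies with $\delta=T^{-1/2+o(1)}$ and $2^nn!\le T^{(1-\eta)/2+o(1)}$.

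In all cases the move changes the value of $\phi$ by at most $T^{-\eta/2+o(1)}$. By Lemma \ref{lem:path}, $|\Psi(x)-\Psi(y)|\le T^{-\eta/2+o(1)}$ for all $x$ in the statement, and \eqref{eq:Psi} gives the claim. For $\eta=\frac12$, at least $c\ell_*^{N-1}$ of these points have $d(x,y)\ge c\ell_*$. This gives the moment bound.

For fermions, replace $e_y$ by its normalized antisymmetrization. Since $\Phi$ is antisymmetric, only factors $\sqrt{N!}$ change.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Let $v(0)=0$ and $v(n)=(-1)^n4^{-j\alpha}$ for $4^j\le|n|<4^{j+1}$. Put $R=4^j$, $u=R^{-\alpha}$, $y=(R,-R)$ and $t=c_0R^{1+\alpha}$. On $\{|x-y|<R\}$ the potential agrees with that of $\tilde H=H_0+u(-1)^{X_1+X_2}$, and $d(x,y)\ge|x_1-y_1|$.

The group $e^{-isH_0}$ is periodic, so it is bounded on the space with weight $e^{|x-y|}$, uniformly in $s$ and $y$. By the Dyson series, $\|e^{|X-y|}e^{-is\tilde H}e_y\|\le Ce^{Cus}\le Ce^{R/4}$ for $0\le s\le t$, if $c_0$ is small. By Duhamel's formula, $\|\psi_t-e^{-it\tilde H}e_y\|\le Ce^{-R/2}$. It therefore suffices to prove $\|(X_1-y_1)e^{-it\tilde H}e_y\|\ge cut-C$.

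Take the Fourier transform in $x_1-y_1$ at fixed $x_1+x_2$. The initial state becomes $e_0\in\ell^2(\Z)$ for each $k$, and $\tilde H$ becomes
$$
\tilde H(k)=X-g\big((1+e^{ik})U+(1+e^{-ik})U^*\big)+u(-1)^X,
$$
where $U$ is the shift. At $u=0$ the spectrum is $\Z$. The kernel is spanned by a unit vector with entries of modulus $|J_n(\zeta)|$, where $\zeta=4g\cos(k/2)$. By analytic perturbation theory, for small $u$ the corresponding projection $\pi_k$ has bounded $k$-derivative, and the eigenvalue satisfies
$$
E(k)=u\sum_n(-1)^nJ_n(\zeta)^2+O(u^2)=uJ_0(2\zeta)+O(u^2)\quad\text{in }C^1 .
$$
On some fixed interval of $k$ we thus have $|E'(k)|\ge cu$ and $\|\pi_ke_0\|\ge c$. Differentiating $\pi_ke^{-it\tilde H(k)}e_0=e^{-itE(k)}\pi_ke_0$ gives $\|\partial_ke^{-it\tilde H(k)}e_0\|\ge cut-C$ there. Parseval's identity finishes the proof.
\end{proof}

\section{Two particles}\label{sec:two}

In this section we prove Theorem \ref{thm:two}. We show that the spectral subspace $|H-a|\le R^{-2R}$ consists, up to tiny errors, of the eigenvectors of $H_0$ that are odd about all mirrors up to distance about $R$. The dynamics can be read off from this. We write $s^c=s^c_{12}$ and $\one^c=\one^c_{12}$. Translating both particles changes $a$ by $2$, so operator estimates need only be proved for $a=0,1$.

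\subsection{The spectral subspaces near a threshold}

\begin{lemma}\label{lem:thr}
There is a set $\mathcal E$ as in Theorem \ref{thm:two} such that for all nonzero $\gamma\notin\mathcal E$, all $a\in\Z$ and all unit vectors $\psi$ in the domain of $H$,
$$
\|W^{1/2}\psi\|^2\le C\|(H-a)\psi\| .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:neumann}, each $W^{1/2}P_b$ is Hilbert--Schmidt. Hence $Q=W^{1/2}G_aW^{1/2}$ is compact. Let $\mathcal N$ be the space of vectors $u$ supported on $\{x_1-x_2\in\mathcal S\}$ with $P_aW^{1/2}u=0$. Let $\mathcal E$ be the set of $\gamma$ for which the compression of $1+\gamma Q$ to $\mathcal N$ has a kernel, for $a=0$ or $a=1$. This set has no accumulation points.

Suppose the inequality fails for a nonzero $\gamma\notin\mathcal E$. Then there are unit vectors $\psi^{(k)}$ such that $f_k=W^{1/2}\psi^{(k)}$ and $r_k=(H-a)\psi^{(k)}$ satisfy $\|r_k\|/\|f_k\|^2\to0$. By \eqref{eq:split},
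$$
\gamma P_aW^{1/2}f_k=P_ar_k,\qquad(1+\gamma Q)f_k=W^{1/2}P_a\psi^{(k)}+W^{1/2}G_ar_k .
$$
Let $u$ be a weak limit point of $u_k=f_k/\|f_k\|$. The first equation gives $u\in\mathcal N$. The second gives $(1+\gamma Q)u\perp\mathcal N$, because $\ran(W^{1/2}P_a)\perp\mathcal N$. So $u=0$, and by compactness $\langle u_k|(1+\gamma Q)u_k\rangle\to1$. But the two equations show that this quantity is $O(\|r_k\|/\|f_k\|^2)$, a contradiction.

It remains to show that $\mathcal E$ is empty if $|\mathcal S|\le2$. The unitary involution
$$
(\Theta\psi)(x_1,x_2)=(-1)^{x_1+x_2-a}\,\psi(a-x_2,a-x_1)
$$
commutes with $W$ and anticommutes with $H_0-a$, hence with $Q$. We show that $\Theta=-1$ on $\mathcal N$, so that the compression of $Q$ vanishes.

Let $f=W^{1/2}u$ with $u\in\mathcal N$. If $\mathcal S=\{c,c'\}$, the vector $P_a\one^cf=-P_a\one^{c'}f$ is invariant under $s^c$ and $s^{c'}$. It is then invariant under a translation, so it is zero. We may thus assume that $f$ lives on one mirror and $P_af=0$. Translating particle $1$, which shifts $a$, we may take $c=0$.

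Put $\hat f(\tau)=\sum_x(-1)^xf(x,x)e^{i(a-2x)\tau}$ for $|\tau|<\pi/2$. By \eqref{eq:neumann}, $\hat f$ is orthogonal to $J_n(4g\cos\tau)$ for all $n\equiv a\pmod 2$. Use $\sum_nJ_n(\zeta)e^{in\varphi}=e^{i\zeta\sin\varphi}$ and expand in $\sin\varphi$. It follows that $\hat f$ is orthogonal to $\cos^k\tau$ for all $k\ge0$ with $k\equiv a\pmod2$. These functions span a dense subspace of the even functions. So $\hat f$ is odd, which means $\Theta f=-f$.
\end{proof}

From now on $\gamma\notin\mathcal E\cup\{0\}$. Write $\ket{a,n}$ for the Stark vector with $m_1+m_2=a$ and $m_1-m_2=n\in a+2\Z$. Let $\mathcal A_a$ be the space of functions $\Phi$ on $a+2\Z$ with $\Phi(2c-n)=-\Phi(n)$ for all $c\in\mathcal S$. Put $\Phi_R=\sum_{|n|\le R}\Phi(n)\ket{a,n}$.

If $q\ge1$, the group $\mathcal G$ generated by the $s^c$, $c\in\mathcal S$, consists of the translations of $n$ by $2q\Z$ and the reflections $s^c$, $c\in\mathcal S+q\Z$. So $\mathcal A_a$ consists of $2q$-periodic functions, and it is trivial if $q=1$. Suppressing $a$, we define four orthogonal projections:
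\begin{itemize}
\item $F_R$ projects onto $\{\Phi_R:\Phi\in\mathcal A_a\}$;
\item $\chi_R$ projects onto the closed span of the $\ket{a,n}$ with $|n|>R$;
\item $Z_R=F_R+\chi_R$, which decreases with $R$;
\item $E_R=\one(|H-a|\le R^{-2R})$.
\end{itemize}

\begin{lemma}\label{lem:sand}
Let $\eta>0$ and $R'=(1+\eta)R$. For large $R$, uniformly in $a$,
$$
\|(1-Z_R)E_{R'}\|\le R^{-\eta R/2},\qquad\|(1-E_R)Z_{R'}\|\le R^{-\eta R/2}.
$$
\end{lemma}

\begin{proof}
Let $\psi\in\ran E_{R'}$ be a unit vector, and let $\phi=P_a\psi$ have Stark coefficients $\phi_n$. By Lemma \ref{lem:thr} and \eqref{eq:split}, both $\|\psi-\phi\|$ and $\|W^{1/2}\phi\|$ are at most $CR'^{-R'}$. For any fixed $C_0$, Lemma \ref{lem:refl} gives
$$
|\phi_n+\phi_{2c-n}|\le\rho=R^{-(\eta-o(1))R}\qquad(c\in\mathcal S,\ |n|\le R+C_0).
$$
If $q\ge1$, translation by $2q$ is a fixed word in these reflections. Taking $C_0$ large, we see that for $|n|\le R+C_0/2$ the sequence $\phi_n$ is within $CR\rho$ of a $2q$-periodic function. Let $\Phi$ be the odd part of that function about some $c\in\mathcal S$. If $q=0$, let $\Phi$ be the odd part of $(\phi_n)$ itself. Then $\Phi\in\mathcal A_a$ and $|\phi_n-\Phi(n)|\le CR\rho$ for $|n|\le R$. This proves the first bound.

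Now let $\phi\in\ran Z_{R'}$ be a unit vector and let $c\in\mathcal S$. We have $\one^c\phi=\frac12\one^c(\phi+s^c\phi)$, and the coefficients of $\phi+s^c\phi$ vanish for $|n|\le R'-C$. By \eqref{eq:neumann}, $\|\one^c\ket{a,n}\|\le|2g|^{|n-c|}/|n-c|!$. Hence $\|W^{1/2}\phi\|\le R^{-(1+\eta-o(1))R}$.

Let $I_\epsilon=\one(\epsilon<|H-a|\le2\epsilon)$. Since $(H-a)\phi=\gamma W\phi$, Lemma \ref{lem:thr} gives
$$
\|I_\epsilon\phi\|\le\epsilon^{-1}|\gamma|\,\|I_\epsilon W^{1/2}\|\,\|W^{1/2}\phi\|\le C\epsilon^{-1/2}\|W^{1/2}\phi\| .
$$
Summing over $\epsilon=2^jR^{-2R}$, $j\ge0$, proves the second bound.
\end{proof}

Since $E_R$ commutes with $H$, it follows that for each $\lambda>1$ there is $c>0$ such that, for large $R$ and all $t$ and $a$,
\begin{equation}\label{eq:cons}
\|Z_{\lambda R}e_y\|-R^{-cR}\le\|Z_R\psi_t\|\le\|Z_{R/\lambda}e_y\|+R^{-cR}.
\end{equation}
Applying Lemma \ref{lem:gamma} to $H$ and to $H_0$, we also get $\|e^{\pm\theta H_0}\psi_t\|\le K^2\|e^{\pm\theta H}e_y\|$. Therefore
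\begin{equation}\label{eq:com}
\sup_t\|P_a\psi_t\|\le C_\theta e^{-\theta|a|}\qquad\text{for every }\theta>0 .
\end{equation}
Both estimates remain valid if $e_y$ is replaced by a finitely supported unit vector.

\subsection{Proof of Theorem \ref{thm:two}}

\emph{Item 1.} Let $H\psi=a\psi$. By Lemma \ref{lem:thr}, $W\psi=0$, so $\psi\in\ran P_a$. By Lemma \ref{lem:refl}, $\psi$ is odd about two different mirrors. It is therefore periodic, hence zero. Thus \cite[Theorem 2.2]{DHLV} applies to every eigenvector.

\medskip\noindent
\emph{Item 2.} If $q=1$, then $Z_R=\chi_R$. By \eqref{eq:basis} and \eqref{eq:cons}, the Stark coefficients of $\psi_t$ decay superexponentially in $n$, uniformly in $t$ and $a$. Together with \eqref{eq:com} and \eqref{eq:basis}, this is the claim.

If $q=0$, translate particle $1$ so that $\mathcal S=\{0\}$. Then $H$ commutes with $s^0$. On odd vectors $H=H_0$, and the claim is clear. On even vectors $Z_R=\chi_R$, and the previous argument applies.

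\medskip\noindent
\emph{Item 3.} We denote the average over $t\in[0,T]$ by $[\,\cdot\,]_T$. We will compute the average of $\|\chi_R\psi_t\|^2=\|Z_R\psi_t\|^2-\|F_R\psi_t\|^2$ for $R$ of order $L$.

\emph{Step 1: the conserved part.} Choose a real basis $(\Phi^j)$ of $\mathcal A_a$ with $\sum_{n\bmod 2q}\Phi^j(n)\Phi^k(n)=2q\,\delta_{jk}$. Then $\langle\Phi_R^j|\Phi_R^k\rangle=2R\,\delta_{jk}+O(1)$, so for every $\xi$,
\begin{equation}\label{eq:F}
\|F_R\xi\|^2=\frac{1+O(1/R)}{2R}\sum_j|\langle\Phi^j_R|\xi\rangle|^2 .
\end{equation}
Put $\beta_j=\lim_{R\to\infty}\langle\Phi_R^j|e_y\rangle$ and $\kappa_a=\frac12\sum_j|\beta_j|^2$. Then $R\|Z_Re_y\|^2\to\kappa_a$. By \eqref{eq:cons} with $\lambda\downarrow1$,
\begin{equation}\label{eq:Z}
R\,\|Z_R\psi_t\|^2\to\kappa_a\qquad\text{uniformly in }t .
\end{equation}
For $c\in\mathcal S$ we have $\sum_j\Phi^j(n)\Phi^j(n')=q(\one_{n'\equiv n}-\one_{n'\equiv2c-n})$, with congruences modulo $2q$. Hence $\kappa_a=\frac q2\sum_{\sigma\in\mathcal G}\operatorname{sgn}(\sigma)\langle P_ae_y|\sigma e_y\rangle$, where reflections have sign $-1$. The double sum over $a$ and $\sigma$ converges absolutely. By the assumption on $y$, only the identity fixes $y$. Therefore
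\begin{equation}\label{eq:kappa}
\sum_a\kappa_a=q/2 .
\end{equation}

\emph{Step 2: dephasing.} Fix $a$, $j$ and $s>0$. We claim that
\begin{equation}\label{eq:deph}
\big[\,|\langle\Phi^j_{sL}|\psi_t\rangle|^2\,\big]_T\to|\beta_j|^2\min(1,2s)^2 .
\end{equation}
Let $u=L^{-1/2}\Phi^j_{sL}$ and $u'=L^{1/2}e_y$. For $\sigma\le s$ we have $Z_{\sigma L}u=u$. For $\sigma>s$ we have $Z_{\sigma L}u=F_{\sigma L}u=\frac s\sigma L^{-1/2}\Phi^j_{\sigma L}+O(1/L)$. So for every $\sigma>0$,
\begin{equation}\label{eq:three}
\|Z_{\sigma L}u\|^2\to2s\min(1,\tfrac s\sigma),\qquad\|Z_{\sigma L}u'\|^2\to\frac{\kappa_a}\sigma,\qquad\langle u|Z_{\sigma L}u'\rangle\to\beta_j\min(1,\tfrac s\sigma).
\end{equation}
By Lemma \ref{lem:sand}, for $\xi\in\{u,u'\}$ and $\lambda>1$,
$$
\|(E_{\sigma L}-Z_{\sigma L})\xi\|\le\|(Z_{\sigma L/\lambda}-Z_{\lambda\sigma L})\xi\|+o(1).
$$
The limits in \eqref{eq:three} are continuous in $\sigma$, so letting $\lambda\downarrow1$ shows that the left side tends to zero. Thus \eqref{eq:three} also holds with $E$ in place of $Z$.

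Let $\sigma_0=\frac12\min(s,\frac12)$ and $\sigma_i=\sigma_0+i\tau$ for $0\le i\le I$, where the small step $\tau$ is chosen so that $\sigma_{I-1}=\frac12$. The projection $E_{\sigma_iL}$ corresponds to $|H-a|\le T^{-2\sigma_i+o(1)}$. By Lemma \ref{lem:sand}, $\|(1-E_{\sigma_0L})u\|\,\|u'\|\to0$. On the range of $E_{\sigma_IL}$ we have $T|H-a|\to0$. Hence, uniformly in $t\in[0,T]$,
$$
e^{ita}\langle\Phi^j_{sL}|\psi_t\rangle=\beta_j\min\Big(1,\frac{s}{1/2+\tau}\Big)+\sum_{i=0}^{I-1}f_i(t)+o(1),
$$
where $f_i(t)=\langle u|e^{-it(H-a)}(E_{\sigma_iL}-E_{\sigma_{i+1}L})u'\rangle$.

By \eqref{eq:three} and the Cauchy--Schwarz inequality, $f_i$ is the Fourier transform of a measure of total variation at most $C_s\tau+o(1)$. If $|i-i'|\ge2$, the supports of the two measures are at distance at least $T^{-1+\tau}$ for large $T$, so $[f_i\overline{f_{i'}}]_T\to0$. It follows that
$$
\limsup_{T\to\infty}\Big[\,\big|\textstyle\sum_if_i\big|^2\Big]_T\le3I(C_s\tau)^2=O(\tau).
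$$
Letting $\tau\to0$ proves \eqref{eq:deph}.

\emph{Step 3: moments.} Combining \eqref{eq:F}, \eqref{eq:Z} and \eqref{eq:deph}, we obtain for each $a$ and $s>0$
\begin{equation}\label{eq:tail}
L\,\big[\|\chi_{sL}\psi_t\|^2\big]_T\to\kappa_a\Big(\frac1s-4s\Big)_+ .
\end{equation}
To integrate this we need two bounds. First, $\|\chi_R\psi_t\|^2\le C(1+a^2)^{-1}R^{-1}$ for all $t$, $a$ and $R>0$. For $R\le|a|+C$ this follows from \eqref{eq:com}. For larger $R$ it follows from \eqref{eq:cons}, \eqref{eq:F} and \eqref{eq:basis}. Second, by Corollary \ref{cor:rates}(b) and \eqref{eq:basis}, there is $s_0$ such that $\sum_a\|\chi_{sL}\psi_t\|^2\le e^{-csL}$ for $s\ge s_0$ and $|t|\le T$.

By dominated convergence, \eqref{eq:tail} and \eqref{eq:kappa},
\begin{align*}
L^{1-p}\Big[\sum_{a,n}|n|^p|\langle a,n|\psi_t\rangle|^2\Big]_T&=\sum_a\int_0^\infty ps^{p-1}L\,\big[\|\chi_{sL}\psi_t\|^2\big]_T\,ds\\
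&\to\frac{qp}2\int_0^{1/2}(s^{p-2}-4s^p)\,ds=\frac{qp}{p^2-1}\,2^{1-p}.
\end{align*}

Finally we return to the position basis. The change of basis is a unitary convolution whose kernel obeys \eqref{eq:basis}. Its commutator with the weight $|n|^{p/2}$ is therefore bounded relative to $(1+|n|)^{(p/2-1)_+}$. For every $\varepsilon>0$, this last weight is at most $\varepsilon|n|^{p/2}+C_\varepsilon$. So the averaged $p$-th moments of $|x_1-x_2|$ and of $|n|$ have the same asymptotics. \qed

\end{document}
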